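\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\hop}{\vskip .2cm\noindent}
\newcommand{\hM}{\widehat M}
\newcommand{\hg}{\widehat g}

\newtheorem{enonce}{}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[enonce]{Corollary}
\newtheorem{prop}[enonce]{Proposition}

\title{A direct proof of the Gallot-Tanno theorem for closed pseudo-Riemannian manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mounoud's pseudo-Riemannian version of the Gallot-Tanno theorem, in the
sharp form due to Matveev and Mounoud: on a closed connected manifold whose metric is not positive
definite, the Gallot-Tanno equation has only constant solutions. The proof evaluates one conserved
quantity at the two ends of a curve joining a minimum of the solution to a maximum. It uses no
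splitting of the cone, no eigenvalues and no curvature. The known applications to cones and to
geodesically equivalent metrics follow.
\end{abstract}

\section{Introduction.}
Let $M$ be a connected manifold, $g$ a pseudo-Riemannian metric on $M$ and $D$ its Levi-Civita
connection. All signatures are allowed, including the definite ones, and all objects are smooth.
The subject of this note is the equation
$$(*)\qquad DDD\alpha(X,Y,Z)+2D\alpha(X)\,g(Y,Z)+D\alpha(Y)\,g(X,Z)+D\alpha(Z)\,g(X,Y)=0.$$
The unknown is a function $\alpha:M\to\R$, the tangent vectors $X$, $Y$, $Z$ are arbitrary,
$DD\alpha$ is the Hessian of $\alpha$, and $DDD\alpha(X,Y,Z)$ stands for $(D_XDD\alpha)(Y,Z)$.

Quadratic forms restricted to the unit sphere satisfy $(*)$. Conversely, by a theorem of Gallot
\cite{Ga} and Tanno \cite{Ta}, a complete Riemannian manifold of dimension at least $2$ carrying a
non-constant solution is covered by the unit sphere. Closed manifolds (compact, without boundary)
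with an indefinite metric were first treated under a completeness assumption, by Alekseevsky,
Cort\'es, Galaev and Leistner \cite{Leist} and by Matveev \cite{Ma}. Mounoud removed that
assumption. His result \cite[Theorem 1]{Mo} is that a closed manifold with an indefinite metric and
a non-constant solution of $(*)$ must be geodesically incomplete and of constant curvature $1$. Soon
afterwards Matveev and Mounoud \cite{MM} showed that there is no such manifold.

Our purpose is to give a simpler proof of this stronger statement:
\begin{thm}\label{pr}
Let $(M,g)$ be a closed connected pseudo-Riemannian manifold. If $g$ is not positive definite, then
every solution of $(*)$ is constant.
\end{thm}
Theorem \ref{pr} contains the main theorem of \cite{Mo}, since it excludes even the incomplete
manifolds of constant curvature left open there. Connectedness is tacit in \cite{Mo}; it is needed
because locally constant functions solve $(*)$.

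Let us compare the proofs. Both \cite{Mo} and \cite{MM} work on the cone $\hM=\R^*_+\times M$, with
the metric $\hg=dr^2+r^2g$, and both begin by splitting it. In \cite{Mo} the leaves of the splitting
are then shown to be flat, by means of a gradient flow and a lemma of Gallot. The proof in
\cite{MM}, the simplest we know of, has four steps.
\begin{enumerate}
\item The Hessian of $r^2\alpha$ is parallel on the cone.
\item The associated endomorphism, which a priori need not be diagonalizable, has two distinct real
eigenvalues. Its generalized eigenspaces therefore give a parallel non-degenerate splitting
$T\hM=V_1\oplus V_2$.
\item By a converse to step 1, the two projectors give two new solutions of $(*)$. Their critical
values are shown to be $0$ and $1$.
\item The sign of the Hessian at the minima of these new solutions shows that $V_1$ and $V_2$ are
positive definite.
\end{enumerate}
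A similar reduction to projectors is used by Fedorova and Rosemann \cite{FR} for the K\"ahler
analogue of $(*)$.

We borrow two ideas from this scheme. Reading the signature from the Hessian at extremal points is
the idea of step 4, due to Matveev and Mounoud. Our conserved quantity is what step 1, due to Gallot,
becomes along a single curve; in this form it is checked on $M$ by adding two lines. The new point is
that the sign argument can be applied to $\alpha$ itself, by following one timelike vector from a
minimum to a maximum. Steps 2 and 3 then disappear, together with the converse to step 1. The only
tools left are the existence theorem for linear ordinary differential equations and the second
derivative test.

The whole proof of theorem \ref{pr} is in section \ref{section}. The other two sections are
complements. Section \ref{riem} treats positive definite metrics, so that the complete statement of
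\cite[Theorem 1]{MM} is recovered without quoting the theorem of Gallot and Tanno. Section
\ref{appli} recalls the applications.

\section{A conserved quantity along curves.}\label{section}
Let $\gamma:[0,1]\to M$ be any smooth curve and let $v\in T_{\gamma(0)}M$. A prime denotes the
(covariant) derivative along $\gamma$. We define a function $s$ and a vector field $V$ along $\gamma$
by
\begin{equation}\label{ode}
s'=g(\gamma',V),\qquad V'=-s\,\gamma',\qquad s(0)=0,\qquad V(0)=v.
\end{equation}
In a parallel frame along $\gamma$ this is a \emph{linear} system with smooth coefficients. Its
solution thus exists on all of $[0,1]$, whether or not $g$ is complete.

\begin{prop}\label{conserved}
If $\alpha$ is a solution of $(*)$, then the function
$$E=DD\alpha(V,V)+2s\,D\alpha(V)+2g(v,v)\,\alpha\circ\gamma$$
is constant on $[0,1]$.
\end{prop}
{\bf Proof.} By (\ref{ode}) the derivative of $s^2+g(V,V)$ is zero, so $s^2+g(V,V)=g(v,v)$. Using
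(\ref{ode}) again, and $(*)$ with $X=\gamma'$ and $Y=Z=V$, we get
\begin{align*}
\big(DD\alpha(V,V)\big)'&=-2s'\,D\alpha(V)-2s\,DD\alpha(\gamma',V)-2g(V,V)\,D\alpha(\gamma'),\\
\big(2s\,D\alpha(V)\big)'&=\phantom{-}2s'\,D\alpha(V)+2s\,DD\alpha(\gamma',V)-2s^2\,D\alpha(\gamma').
\end{align*}
The right-hand sides add up to $-2g(v,v)\,(\alpha\circ\gamma)'$, hence $E'=0$. $\Box$
\hop
{\bf Proof of theorem \ref{pr}.} Let $\alpha$ be a solution of $(*)$. Since $M$ is closed and
connected, there is a smooth curve $\gamma:[0,1]\to M$ from a point $m_-$ where $\alpha$ is minimal
to a point $m_+$ where it is maximal. Since $g$ is not positive definite, we can choose
$v\in T_{m_-}M$ with $g(v,v)=-1$. The differential $D\alpha$ vanishes at both ends of $\gamma$, while
$DD\alpha$ is positive semi-definite at $m_-$ and negative semi-definite at $m_+$. Proposition
\ref{conserved} therefore gives
$$-2\alpha(m_-)\ \leq\ E(0)\ =\ E(1)\ \leq\ -2\alpha(m_+).$$
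Thus $\max\alpha\leq\min\alpha$, and $\alpha$ is constant. $\Box$
\hop
Let us explain where (\ref{ode}) and $E$ come from. Take for $M$ the pseudo-sphere
$\langle x,x\rangle=1$ of a pseudo-Euclidean space, and for $\alpha$ the restriction of a quadratic
form $Q$. Then (\ref{ode}) says that the ambient vector $s\gamma+V$ is constant, and
$E=2Q(s\gamma+V)$. For a general $M$, it says that $s\partial_r+V$ is parallel along the curve
$(1,\gamma)$ of the cone, and $E$ is the value of the Hessian of $r^2\alpha$ on this vector.

As in \cite[Remark 4.2]{MM}, compactness serves only to provide a minimum and a maximum. One of the
two would not be enough: on a pseudo-sphere of indefinite signature, the square of a non-zero linear
form that vanishes somewhere on it is a non-constant solution attaining its minimum.

\section{Positive definite metrics.}\label{riem}
This case lies outside the theorem of \cite{Mo}, and in \cite{MM} it is quoted from \cite{Ga,Ta}. On
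a closed manifold it has a brief proof, which we include for completeness. Its ingredients are
standard: the gradient of $\alpha$ lies in the nullity of the tensor $W$ below (see for instance
\cite[Section 3]{GM}), and the second Bianchi identity controls curvature along nullity directions.

\begin{prop}[Gallot \cite{Ga}, Tanno \cite{Ta}]\label{GT}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension at least $2$. If $(*)$ has a
non-constant solution $\alpha$, then $g$ has constant curvature $1$.
\end{prop}
{\bf Proof.} Let $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. We have to prove the vanishing of
$$W(X,Y)Z=R(X,Y)Z-g(Y,Z)X+g(X,Z)Y,$$
which we view as a $2$-form with values in endomorphisms. Let $\xi$ be the gradient of $\alpha$ and
put $HX=D_X\xi$. Equation $(*)$ reads
\begin{equation}\label{DH}
(D_XH)Y=-2g(\xi,X)Y-g(\xi,Y)X-g(X,Y)\xi.
\end{equation}
As $R(X,Y)\xi=(D_XH)Y-(D_YH)X$, we obtain $W(X,Y)\xi=0$. The tensor $W$ has the symmetries of a
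curvature tensor, so $W(\xi,Y)=0$ for all $Y$. Differentiating gives $(D_XW)(\xi,Y)=-W(HX,Y)$. Since
$DW=DR$, the second Bianchi identity yields
$$(D_\xi W)(X,Y)=(D_XW)(\xi,Y)-(D_YW)(\xi,X)=-(KW)(X,Y),$$
where $K$ is the self-adjoint operator defined by $(KS)(X,Y)=S(HX,Y)+S(X,HY)$. By (\ref{DH}) we have
$(D_\xi H)Y=-2|\xi|^2Y-2g(\xi,Y)\xi$, and so $(D_\xi K)W=-4|\xi|^2W$. Hence
$$\xi.\xi.|W|^2=-2\,\xi.\langle KW,W\rangle=4|KW|^2+8|\xi|^2|W|^2.$$
As $M$ is closed, the integral curves of $\xi$ are defined on $\R$. Along each of them $|W|^2$ is
convex and bounded, therefore constant. The last formula then shows that $W=0$ wherever $\xi\neq0$.

It remains to see that $\xi\neq0$ on a dense set. Along a unit speed geodesic, $(*)$ gives
$\alpha'''+4\alpha'=0$. If $\alpha$ were constant near a point, it would thus be constant along every
geodesic through that point, and so on $M$ by the Hopf-Rinow theorem. $\Box$
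\hop
For $c\in\R$ we now consider the equation
$$(**)\qquad DDD\alpha(X,Y,Z)+c\big[2D\alpha(X)\,g(Y,Z)+D\alpha(Y)\,g(X,Z)+D\alpha(Z)\,g(X,Y)\big]=0.$$
\begin{thm}[Matveev-Mounoud \cite{MM}]\label{full}
Let $(M,g)$ be a closed connected pseudo-Riemannian manifold of dimension at least $2$. If $(**)$ has
a non-constant solution, then $c\neq0$ and $cg$ is a positive definite metric of constant
curvature $1$.
\end{thm}
{\bf Proof.} The reduction to $(*)$ is that of \cite{Mo}. Suppose $c=0$. Then $DD\alpha$ is parallel.
It is positive semi-definite at one point and negative semi-definite at another, so it is zero. Then
$D\alpha$ is parallel and has a zero, so $\alpha$ is constant, a contradiction. Thus $c\neq0$, and
$(**)$ is the equation $(*)$ of the metric $cg$, whose connection is still $D$. Theorem \ref{pr} and
proposition \ref{GT} apply to this metric. $\Box$

\section{Application to cones and to geodesic equivalence.}\label{appli}
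The two corollaries below are results of \cite{MM}, sharpening Theorems 2 and 3 of \cite{Mo}. In those
papers the study of decomposable cones is a step towards the main theorem. Here it is a consequence.

\begin{cor}
Let $(M,g)$ be closed and connected, with $g$ not positive definite. Then every parallel symmetric
$2$-tensor on $(\hM,\hg)$ is a multiple of $\hg$. In particular the cone has no parallel
non-degenerate distribution other than $0$ and $T\hM$.
\end{cor}
{\bf Proof.} By \cite[Proposition 3.1]{MM}, if $T$ is a parallel symmetric $2$-tensor which is not a
multiple of $\hg$, then $T(\partial_r,\partial_r)$ is independent of $r$ and is a non-constant
solution of $(*)$. Theorem \ref{pr} forbids this. For the second assertion take
$T=\hg(P\,\cdot,\cdot)$, where $P$ is the orthogonal projector onto the distribution. $\Box$
\hop
Two metrics are \emph{geodesically equivalent} when they have the same geodesics up to
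parametrization, and \emph{affinely equivalent} when they have the same Levi-Civita connection. The
\emph{degree of mobility} of $g$ is the dimension of the space of symmetric $2$-tensors $T$ on $M$
such that
$$2(D_XT)(Y,Z)=(Y.\mathrm{tr}\,T)\,g(X,Z)+(Z.\mathrm{tr}\,T)\,g(X,Y).$$
The non-degenerate elements of this space parametrize the metrics geodesically equivalent to $g$.

\begin{cor}
Let $(M,g)$ be closed and connected, with dimension and degree of mobility both at least $3$. If some
metric is geodesically but not affinely equivalent to $g$, then a constant multiple of $g$ is positive
definite of constant curvature $1$.
\end{cor}
{\bf Proof.} Kiosak and Matveev \cite{KM} proved that under these hypotheses, even without
compactness, $(**)$ has a non-constant solution for some $c\in\R$ (see also the proof of
\cite[Corollary 5.2]{MM}). We conclude by theorem \ref{full}. $\Box$

\begin{thebibliography}{10}
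\bibitem{Leist} D.V. Alekseevsky, V. Cort\'es, A.S. Galaev, T. Leistner, \emph{Cones over
pseudo-Riemannian manifolds and their holonomy}, J. Reine Angew. Math. 635 (2009), 23--69.
arXiv:0707.3063.
\bibitem{FR} A. Fedorova, S. Rosemann, \emph{The Tanno-Theorem for K\"ahlerian metrics with arbitrary
signature}, arXiv:1012.1181.
\bibitem{Ga} S. Gallot, \emph{\'Equations diff\'erentielles caract\'eristiques de la sph\`ere}, Ann.
Sci. \'Ecole Norm. Sup. (4) 12 (1979), 235--267.
\bibitem{GM} A.R. Gover, V.S. Matveev, \emph{Projectively related metrics, Weyl nullity, and metric
projectively invariant equations}, arXiv:1507.02375.
\bibitem{KM} V. Kiosak, V.S. Matveev, \emph{Proof of projective Lichnerowicz conjecture for
pseudo-Riemannian metrics with degree of mobility greater than two}, Comm. Math. Phys. 297 (2010),
401--426. arXiv:0810.0994.
\bibitem{Ma} V.S. Matveev, \emph{Gallot-Tanno theorem for pseudo-Riemannian metrics and a proof that
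decomposable cones over closed complete pseudo-Riemannian manifolds do not exist}, Differential Geom.
Appl. 28 (2010), 236--240. arXiv:0906.2410.
\bibitem{MM} V.S. Matveev, P. Mounoud, \emph{Gallot-Tanno theorem for closed incomplete
pseudo-Riemannian manifolds and applications}, Ann. Global Anal. Geom. 38 (2010), 259--271.
arXiv:0909.5344 (whose numbering we follow).
\bibitem{Mo} P. Mounoud, \emph{Gallot-Tanno theorem for closed incomplete pseudo-Riemannian manifolds
and application}, arXiv:0907.1889.
\bibitem{Ta} S. Tanno, \emph{Some differential equations on Riemannian manifolds}, J. Math. Soc. Japan
30 (1978), no. 3, 509--531.
\end{thebibliography}
\end{document}
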